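\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\FM}{\mathbb{F}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\begin{abstract}
We give an elementary proof of Mautner's theorem that the Springer-type fibers
over the enhanced nilpotent cone have affine pavings, in every characteristic.
Beyond linear algebra, the one theorem it uses is that vector bundles on affine
space are trivial.
\end{abstract}

\title[Affine pavings by linear algebra]{Affine pavings over the enhanced
nilpotent cone by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Notation and Results}

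Fix an algebraically closed field $\FM$ of any characteristic and a vector space
$V$ of dimension $n$ over it. Write $\g=\End(V)$, and let $\NC\subset\g$ be the
variety of nilpotent elements. The orbits of $GL(V)$ on the enhanced nilpotent
cone $V\times\NC$ are indexed by the bipartitions $(\mu;\nu)$ of $n$
\cite{AH,Tr}, and Achar and Henderson \cite{AH} resolved each orbit closure by a
map $\pi_{\mu;\nu}$. Their argument that the fibers of $\pi_{\mu;\nu}$ have
affine pavings was withdrawn in \cite{AHcor}. Mautner \cite{Mau} then proved the
statement, for a larger family of maps, by adapting the method of De Concini,
Lusztig and Procesi \cite{DLP}. This note gives a simpler proof of his theorem
in the same generality.

The maps are as follows. Given a sequence $\rho=(0=r_0<r_1<\dots<r_m=n)$ and an
index $0\le j\le m$, consider the triples $(v,x,W)$ in which
$(v,x)\in V\times\NC$ and $W$ is a flag
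$0=W_0\subset W_1\subset\dots\subset W_m=V$ with $\dim W_i=r_i$, subject to
\begin{equation}\label{cond}
v\in W_j\qquad\text{and}\qquad xW_i\subset W_{i-1}\quad(1\le i\le m).
\end{equation}
Let $\pi_{\rho,j}$ send such a triple to $(v,x)$. The resolution
$\pi_{\mu;\nu}$ is the case where $j=\mu_1$ and the increments of $\rho$ are
$\mu^t_{\mu_1},\dots,\mu^t_1,\nu^t_1,\dots,\nu^t_{\nu_1}$.

All varieties are reduced. An \emph{affine paving} is a finite partition of a
variety into \emph{cells} $C_1,C_2,\dots$, each isomorphic to an affine space,
such that every union $C_1\cup\dots\cup C_p$ is closed.

\begin{thm}[Mautner]\label{main}
Every fiber of $\pi_{\rho,j}$, and hence every fiber of $\pi_{\mu;\nu}$, has an
affine paving.
\end{thm}

Over $\mathbb C$, this is the input from which \cite{Mau} deduces that perverse
parity sheaves exist on $V\times\NC$.

We keep the outline of \cite{Mau}: pass to graded flags, split off Jordan blocks
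not involving $v$, and divide by $W_1$ once it has only finitely many possible
values. There the first two reductions rest on a dense orbit lemma from
\cite{AH}, a smoothness criterion from \cite{DLP}, Iversen's theorem on fixed
loci, the Bia{\l}ynicki-Birula decomposition and a variant of a lemma of
Jantzen. The third is reached through a classification of distinguished pairs
$(v,x)$. We need none of these. Both reductions amount to solving the same
triangular system of equations (Lemma~\ref{degen}), and the solvability of that
system can be checked on two Jordan blocks at a time (Lemma~\ref{onto}). What
remains is an induction on $m$ with a single kind of step. The only result we
quote is the Quillen--Suslin theorem \cite{Qui,Sus}, which is implicit in
\cite{Mau} too: \emph{every algebraic vector bundle on an affine space over a
field is trivial}.

The tools have precedents. Solving for a flag one weight at a time is the method
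of Goresky, Kottwitz and MacPherson \cite{GKM} for affine Springer fibers, and
Lemma~\ref{degen} is a matrix version of their argument. With only two weights,
it is akin to the use of $\Ext^1$-vanishing for quiver Grassmannians and flag
varieties in \cite{CEFR,Mak}. Induction on the length of the flag goes back to
Spaltenstein \cite{Spa}.

\section{Construction of the Paving}

\subsection{}
A \emph{diagram} is a finite family of nonempty intervals $[c,e]\subset\ZM$ with
$c\le0$, called \emph{rows}, which are nested: of any two, one contains the
other. Repeated rows are allowed. A row $R=[c,e]$ has a \emph{box} $R_d$ in each
\emph{column} $d\in[c,e]$, and $R_e$ is its \emph{last} box.

A diagram determines a vector space and a pair $(v,x)$. The boxes form a basis,
$v$ is the sum of the boxes in column $0$, and $xR_d=R_{d+1}$, where $R_d=0$ for
$d>e$. We also write $R$ for the span of the boxes of $R$. For example, in
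\[
\begin{array}{ccccc}
-2&-1&0&1&2\\ \hline
\circ&\circ&\bullet&\circ&\circ\\
&\circ&\bullet&\circ&\\
&&\bullet&\circ&
\end{array}
\]
$x$ moves each box one step to the right and $v$ is the sum of the black boxes.
The next lemma is a form of the normal basis of \cite{AH,Tr}. We include a proof
for completeness.

\begin{lem}\label{normal}
Every $(v,x)\in V\times\NC$ comes from a diagram.
\end{lem}

\begin{proof}
Decompose $V$ into Jordan blocks. In a block of dimension $l$, the component of
$v$ can be written as $x^hw$, where $w$ generates the block and $0\le h\le l$.
Place the basis $w,xw,\dots,x^{l-1}w$ in the row $[-h,\,l-h-1]$. Make all these
choices so that the sum of the exponents $h$ is minimal.

If the rows are not nested, two of them, $R=[c,e]$ and $R'=[c',e']$, have $c<c'$
and $e<e'$. Since $c'\le0$ and $e\ge-1$, the boxes $R_{-1}$ and $R'_0$ exist. The
map $\phi$ that sends each box $R'_d$ to $R_{d-1}$ and kills the other rows
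commutes with $x$, has square zero, and sends $v$ to $R_{-1}$. Replace the basis
by its image under $(1+\phi)^{-1}$. The component of $v$ in $R$ becomes
$(1+x)R_{-1}$, and the expressions for the others are unchanged. This lowers one
exponent, contrary to minimality.
\end{proof}

Say that a linear map has \emph{shift} $t$ if it sends the span of each column
$d$ into the span of column $d+t$.

\begin{lem}\label{onto}
Let $R,R'$ be rows of a diagram and let $t\ge0$. Every $z\colon R\to R'$ of
shift $t+1$ equals $[y,x]$ for some $y\colon R\to R'$ of shift $t$.
\end{lem}

\begin{proof}
Let $R=[c,e]$. We must solve $yR_{d+1}=xyR_d+zR_d$ for $c\le d\le e$. Given
$u=yR_c$, the equations with $d<e$ determine $y$. The last equation then asks
that $x^{e-c+1}u$ be a prescribed vector of $R'$ in column $e+t+1$. If $R'$ has
no box in that column, there is nothing to solve. Otherwise $R'$ ends after $R$,
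so it contains the interval $[c,e]$ and has a box in column $c+t$. A suitable
multiple of this box serves as $u$.
\end{proof}

\subsection{}
From now on a flag $0=W_0\subset\dots\subset W_m=V$ may have terms of any
dimensions, with repetitions allowed. For fixed $(v,x)$, $m$ and $j$, let $X$ be
the variety of flags satisfying \eqref{cond}. An open and closed subset of a
paved variety is a union of cells, because cells are connected. Each fiber
$\pi_{\rho,j}^{-1}(v,x)$ is such a subset of $X$, so our task is to pave $X$.

Suppose that $V=\bigoplus_{d,k\in\ZM}V(d,k)$ is bigraded, and bigrade $\g$
accordingly. We call $d$ the \emph{degree} and $k$ the \emph{weight}. Let
$Y\subset X$ consist of the flags whose terms are graded by degree, and let
$Z\subset Y$ consist of those whose terms are bigraded.

\begin{lem}\label{degen}
Assume that $v\in V(0,0)$, that $x\in\g(a,b)$ for some $a,b$, and that
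\begin{equation}\label{surj}
\g(0,k)\longrightarrow E_k:=V(0,k)\oplus\g(a,b+k),\qquad y\longmapsto(yv,[y,x])
\end{equation}
is surjective for every $k>0$. If $Z$ has an affine paving, then so does $Y$.
\end{lem}

\begin{proof}
For a flag $W$ graded by degree, let $\gr W_i$ be the span of the lowest weight
components of the vectors of $W_i$. It is bigraded and has the same dimension as
$W_i$. Since $v$ and $x$ are homogeneous, we obtain a retraction
$\gr\colon Y\to Z$.

Partition $Y$ according to the dimensions of the spaces
$W_i\cap\bigoplus_{l\ge k}V(d,l)$. These dimensions are upper semicontinuous, so
the pieces can be ordered with all initial unions closed. On a piece $S$, the
map $\gr$ is a morphism $S\to S\cap Z$, and $S\cap Z$ is open and closed in $Z$.
It therefore suffices to show that $\gr^{-1}(C)$ is an affine space for each
cell $C$ of $Z$.

\smallskip\noindent\emph{Coordinates.}
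Let $W$ vary in $C$, so that the $W_i$ are bigraded vector bundles on $C$. As
$C$ is affine, we can choose bigraded subbundles $U_i$ with
$W_i=W_{i-1}\oplus U_i$. Let $M_k\subset\g(0,k)$ be the bundle of maps that send
each $U_i$ into $U_{>i}=\bigoplus_{l>i}U_l$. It is complementary in $\g(0,k)$ to
the maps that preserve $W$. Put $M=\bigoplus_{k>0}M_k$.

The flags $W'$ that are graded by degree and have $\gr W'=W$ are exactly the
flags $(1+y)W$ with $y\in M$. Moreover $y$ is unique and depends algebraically
on $W'$. Indeed, $1+y$ does not change lowest weight components. Conversely,
$\gr W'_i=W_i$ forces $V=W'_i\oplus U_{>i}$, so for $u\in U_i$ we must take $yu$
to be the unique vector of $U_{>i}$ with $u+yu\in W'_i$. This $y$ preserves
degrees. It strictly raises weights, because the lowest weight component of
$u+yu$ lies in $W_i$.

\smallskip\noindent\emph{Equations.}
Write $g=1+y$ and $y=\sum y_k$ with $y_k\in M_k$. The flag $gW$ satisfies
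\eqref{cond} for $(v,x)$ if and only if $W$ satisfies it for
$(g^{-1}v,g^{-1}xg)$. Expanding $g^{-1}=1-y+y^2-\cdots$, we see that this pair
is $(v,x)$ plus, for each $k>0$, a term
\[
f_k(y_1,\dots,y_{k-1})-(y_kv,[y_k,x])\in E_k,
\]
where $f_k$ is a polynomial map. Let $E'_k\subset E_k$ be the subbundle of pairs
for which $W$ satisfies \eqref{cond}. Since $W$ is bigraded, the condition can
be tested term by term. Thus $\gr^{-1}(C)$ is the subvariety of the total space
of $M$ defined by
\[
L_k(y_k)=f_k(y_1,\dots,y_{k-1})\quad\text{in }E_k/E'_k\qquad(k>0),
\]
where $L_k\colon M_k\to E_k/E'_k$ is induced by \eqref{surj}.

The map \eqref{surj} is surjective, and it sends the maps that preserve $W$ into
$E'_k$. Hence $L_k$ is a surjection of vector bundles, and as $C$ is affine it
has a right inverse $s_k$. The triangular automorphism
\[
y_k\longmapsto y_k-s_kf_k(y_1,\dots,y_{k-1})\qquad(k>0)
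\]
of the total space of $M$ carries $\gr^{-1}(C)$ onto the vector bundle
$\bigoplus_k\ker L_k$ over $C$. By the Quillen--Suslin theorem, this is an
affine space.
\end{proof}

\subsection{}
By Lemma~\ref{normal}, we may assume that $(v,x)$ comes from a diagram $D$. Let
$Y_{m,j}(D)\subset X$ be the variety of flags whose terms are graded by column.

Give every box degree $0$ and weight equal to its column. Then $x\in\g(0,1)$,
$Y=X$ and $Z=Y_{m,j}(D)$. Let $k>0$. The second component of \eqref{surj} is
surjective by Lemma~\ref{onto}. If a row $R$ has a box in column $k$, it also
has one in column $0$, so the map that equals $x^k$ on $R$ and kills the other
rows is sent to $(R_k,0)$. Hence \eqref{surj} is surjective, and
Lemma~\ref{degen} reduces Theorem~\ref{main} to the proposition below.

\subsection{}
We finish with a second application of the same lemma.

\begin{prop}
For every diagram $D$ and all $0\le j\le m$, the variety $Y_{m,j}(D)$ has an
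affine paving.
\end{prop}

\begin{proof}
We use induction on $m$. For $m=0$ there is at most one flag, so let $m>0$. We
may assume $j>0$, since $Y_{m,0}(D)$ is empty if $v\ne0$ and equals $Y_{m,1}(D)$
if $v=0$.

Group the rows by the column of their last box, and select a shortest row in
each group. Replace each box of a selected row by the sum of all the boxes of
its group in that column. On this new basis $x$ acts by the same rule as before.
Within a group, either every row meets column $0$ or none does, so $v$ is now
the sum of the boxes in column $0$ of the selected rows alone. Thus
\[
V=V'\oplus R^1\oplus\dots\oplus R^s,
\]
where $(V',v,x)$ comes from the diagram $D'$ of selected rows and the $R^p$ are
the other rows.

Let the degree of a box be its column, and give weight $0$ to $V'$ and weight
$-p$ to $R^p$. Then $x\in\g(1,0)$ and $Y=Y_{m,j}(D)$. For $k>0$ we have
$V(0,k)=0$, so \eqref{surj} is surjective by Lemma~\ref{onto} with $t=0$. A
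bigraded flag is the direct sum of a graded flag in $V'$ and graded flags in the
$R^p$, and a row has only finitely many graded subspaces. So $Z$ is a finite
disjoint union of open and closed copies of $Y_{m,j}(D')$. By Lemma~\ref{degen},
it remains to pave $Y_{m,j}(D')$.

The last boxes of $D'$ span the kernel of $x$ on $V'$ and lie in distinct
columns. For a flag in $Y_{m,j}(D')$, the graded subspace $W_1$ of this kernel
is therefore spanned by some of them. Delete these boxes, discarding any row
that becomes empty. What is left is a diagram $D''$: of two rows of $D'$ the
smaller ends strictly earlier, so they stay nested. Dividing by $W_1$ identifies
the flags having this first term with $Y_{m-1,j-1}(D'')$. Hence $Y_{m,j}(D')$ is
a finite disjoint union of open and closed subvarieties, each of which is paved
by the induction hypothesis.
\end{proof}

This completes the proof of Theorem~\ref{main}.

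\end{document}
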